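# A short proof of Genzmer's existence theorem for foliations with prescribed separatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer proved that an equisingular unfolding can carry a foliation of second kind onto any blow-up tree with the same combinatorics as its own. As a consequence, the analytic type of the separatrix of a generalized curve can be prescribed. We give a short proof. It reduces the theorem to one scalar equation, which is solved by Cauchy's integral and the contraction principle.

## 1. Statement and background

A *tree* $(M,D,\Sigma)$ is a germ of smooth complex surface $M$ along a normal crossing curve $D$, with a finite set $\Sigma\subset D$ containing the corners. The components of $D$ are smooth rational curves, and their intersection matrix is that of a sequence of blow-ups over $0\in\mathbb C^2$.

A foliation $F$ on the tree is *of second kind* if $D$ is invariant, the singular set is $\Sigma$, all singularities are reduced, and at each of them the eigenvalue along each branch of $D$ is nonzero. Thus saddle-nodes are allowed at smooth points of $D$ when their strong separatrix lies in $D$. If there are no saddle-nodes, $F$ is a *non-dicritical generalized curve*.

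Let $I=[0,1]$, and let $T\subset\mathbb C$ be a convex open neighbourhood of $I$, which we shrink freely. A *family of trees* is a threefold $\mathcal M$ obtained from $\mathbb C^2\times T$, with coordinates $(x,y,t)$, by successively blowing up sections lying over $\{0\}\times T$. It comes with its exceptional divisor $\mathcal D$ and a finite disjoint union of sections $\boldsymbol\Sigma\subset\mathcal D$. Its fibres $(M_t,D_t,\Sigma_t)$ are required to be trees of constant combinatorial type. Moving $t$ along $I$ gives an isotopy class of homeomorphisms $(D_0,\Sigma_0)\to(D_1,\Sigma_1)$, called the *transport*.

An *unfolding* of a foliation $F$ on $M_0$ is a codimension one holomorphic foliation $\mathcal G$ near $\mathcal D$ such that:

- $\mathcal G$ restricts to $F$, leaves $\mathcal D$ invariant, and has singular set $\boldsymbol\Sigma$;
- near each point of $\mathcal D$ there are coordinates $(a,b,t)$ in which the equations of $\mathcal G$ and $\mathcal D$ involve neither $t$ nor $dt$.

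By Levi's extension theorem, $\mathcal G$ descends to a neighbourhood of $\{0\}\times T$. There it is transverse to the fibres off $\{0\}\times T$, and $\mathcal M$ reduces its slices $F_t$ simultaneously. So it is an equisingular unfolding in the sense of Mattei [M] (see also [G2, §1.1]). The local analytic types and the holonomy representations of $F_t$ do not depend on $t$. By the Riemann mapping theorem, the base can be taken to be the closed unit disc if preferred.

**Theorem 1.** *Let $F$ be a foliation of second kind on a tree $(M,D,\Sigma)$. Let $(M',D',\Sigma')$ be another tree, and let $h:(D,\Sigma)\to(D',\Sigma')$ be a homeomorphism preserving the orientations and self-intersections of the components. Then there is a family of trees with $M_0=M$, $M_1=M'$ and transport $h$ that carries an unfolding of $F$.*

*Moreover, for each non-corner $p\in\Sigma$, choose smooth curve germs $S_p$ at $p$ and $S'_p$ at $h(p)$, transverse to $D$ and $D'$. One can arrange that $S'_p$ is invariant by $F_1$ whenever $S_p$ is invariant by $F$.*

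The first paragraph is Genzmer's existence theorem [G1, Theorem 3.1], markings included. Indeed, every isomorphism of labelled weighted dual trees is induced by some $h$. Matching the systems of loops in two markings amounts to prescribing the isotopy class of $h$.

The other two theorems in the introduction of [G1] follow.

**Corollary 2.** *Let $F$ be a germ of foliation at $0\in\mathbb C^2$.*

1. *Suppose $F$ is of second kind, and let $E'$ be a blow-up sequence with the same weighted dual graph as the minimal reduction of $F$. Then an equisingular unfolding links $F$ to a foliation whose minimal reduction is $E'$.*
2. *Suppose $F$ is a non-dicritical generalized curve, and let $S'$ be a curve topologically equivalent to $\operatorname{Sep}(F)$. Then an equisingular unfolding links $F$ to a topologically equivalent foliation $F'$ with $\operatorname{Sep}(F')=S'$.*

### Previous work

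Lins Neto [LN] constructed foliations with prescribed reduction graph and holonomy. Mattei [M] developed the local theory of equisingular unfoldings. Seguy [Se] showed that the analytic type of $(D,\Sigma)$ can be prescribed, and Genzmer [G1] did the same for $M$.

The only proofs of Genzmer's theorem that I know are [G1] and its version with parameters for generalized curves [G2, §1], which uses the same method. The proof in [G1] starts from Seguy's theorem and normalizes nonabelian gluing cocycles. It then uses a Campbell–Hausdorff induction on infinitesimal neighbourhoods, a stability theorem, and a second induction on the height of the tree. Saddle-nodes require a formal version of the argument followed by a return to convergent objects. Corollary 2(2) also requires finite determinacy of curves.

### What is new

The proof below uses none of those steps, and saddle-nodes need no separate treatment. It also gives the second paragraph of Theorem 1, which prescribes the separatrices exactly.

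The idea is to choose the family of trees first. Along the divisor, $F$ agrees to first order with a closed logarithmic form $\eta$, and $\eta$ extends explicitly to the family. Outside one disc in each component, a flow preserving $\eta$ carries the foliation to nearby trees. Filling the discs back in is a scalar Cousin problem. The size of this step depends only on the family and on $\eta$, so finitely many steps suffice.

Some ingredients are borrowed. Logarithmic models of generalized curves are constructed by Corral [C] (see also [CC]); we prove the version we need. Passing from a bounded linear splitting to a nonlinear one is the classical method of Cartan's matrix lemma. The linearization of our equation expresses $H^1(M,\mathcal O)=0$, which also underlies the infinitesimal step of [G1].

### Standard results used

- **(T1)** A smooth rational $(-1)$-curve in a smooth surface is the exceptional curve of the blow-up of a smooth point. The intersection matrix of a tree is negative definite [BHPV].
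- **(T2)** The Camacho–Sad indices of a foliation along a smooth compact invariant curve $C$ add up to $C\cdot C$ [CS].
- **(T3)** A reduced complex space whose irreducible components are Stein is Stein [GR]. A closed Stein subvariety of a complex manifold has a Stein open neighbourhood [Si]. On a Stein manifold, a surjection of coherent sheaves is surjective on global sections [GR].
- **(T4)** Topologically equivalent plane curve germs have minimal embedded resolutions with the same weighted dual graph, with branches attached to corresponding vertices [W]. This is needed only for Corollary 2(2).

## 2. A family joining the two trees

This section does not involve the foliation. We write $\mathcal C$ for the component of $\mathcal D$ containing a component $C$ of $D$.

**Lemma 3.** *There is a family of trees with the following properties.*

**(a)** *$M_0=M$, $M_1=M'$, and the transport is $h$.*

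**(b)** *For each non-corner $p\in\Sigma$ there is a smooth hypersurface germ $\mathcal S_p$ meeting $\mathcal D$ transversally along the section through $p$, with fibres $S_p$ at $t=0$ and $S'_p$ at $t=1$. There is a holomorphic function $f_p$ near $\mathcal D$ whose divisor is $\mathcal S_p$ plus a combination of the $\mathcal C$.*

**(c)** *For each $C$ there is a chart $(z,v,t)$ with image $\{|z|<5\}\times\{|v|<r\}\times T$ in which $\mathcal C=\{v=0\}$ and $x=v^{m_C}$. These charts are disjoint from each other and from $\mathcal S=\bigcup\mathcal S_p$.*

*Proof.* By (T1), contract the components of $D$ one at a time, and those of $D'$ in the corresponding order. This presents $M$ and $M'$ as blow-up sequences of $\mathbb C^2$ with the same combinatorics. After a linear change of coordinates on each side, the direction $\{x=0\}$ is a point of the first component outside $\Sigma$, and $h$ sends it to the direction $\{x=0\}$ in $M'$.

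We use the usual blow-up charts, starting from $(a,b)=(x,y)$. When a point with local coordinates $(a,b)$ is blown up, the new component $C$ gets the coordinate $w=b/a$. Its point $w=c\neq\infty$ gets local coordinates $(a,w-c)$, and its point $w=\infty$ gets $(b,1/w)$. In all these coordinates the divisor is $\{a=0\}$ or $\{ab=0\}$.

Put $O_C=\{0,\infty\}$ if $C$ comes from blowing up a corner, and $O_C=\{\infty\}$ otherwise. Pick an auxiliary point of $C\setminus(\Sigma\cup O_C)$, and use its image under $h$ on $M'$. The *positions* on $C$ are the values of $w$ at this point and at the points of $(\Sigma\cap C)\setminus O_C$.

Every centre after the first is a corner or is given by a position. So the tree is determined by its combinatorics and its positions. The only constraint is that the positions on each $C$ be distinct points of $\mathbb P^1\setminus O_C$. If they depend holomorphically on $t$, the same formulas define a family of trees.

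In the coordinate $w$, the map $h|_C$ is an orientation-preserving homeomorphism of the sphere fixing each point of $O_C$. Since $\#O_C\le2$, it is isotopic to the identity relative to $O_C$. The isotopy moves the positions of $M$ to those of $M'$ along paths. Replace these by uniformly close polynomial paths with the same endpoints. The braid they form is unchanged, and the constraint holds for $t$ near $I$. This gives (a).

Along the section through a non-corner point of $\Sigma$, or through an auxiliary point, $x$ is $a^{m_C}$ times a unit. Since $T$ is simply connected, $x=v^{m_C}$ for a reduced equation $v$ of $\mathcal C$. At the auxiliary section, take for $z$ a large constant multiple of $b$. This gives (c).

Finally, $S_p$ and $S'_p$ are graphs $b=\gamma_0(a)$ and $b=\gamma_1(a)$. Define $\mathcal S_p$ by $b=(1-t)\gamma_0(a)+t\gamma_1(a)$. On $\mathcal S_p$ we have $y=Y(v,t)$ with $Y$ holomorphic. The Weierstrass polynomial
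$$f_p=\prod_{v^{m_C}=x}\bigl(y-Y(v,t)\bigr)$$
is a reduced equation of the image of $\mathcal S_p$ in $\mathbb C^2\times T$. This gives (b). ∎

From now on, a set such as $\{|z|<1\}$ means the union of the corresponding sets in all the charts (c). Let $\mathcal D_I$ be the part of $\mathcal D$ over $I$, and define the compact sets
$$K=\mathcal D_I\setminus\{|z|<1\},\qquad A=\mathcal D_I\cap\{1\le|z|\le3\}.$$

## 3. The logarithmic model

For $p\in\Sigma\cap C$, the Camacho–Sad index $i(C,p)$ is the eigenvalue of $F$ normal to $C$ divided by the eigenvalue along $C$. At a corner $p=C\cap C'$ we have $i(C,p)\,i(C',p)=1$. The dual graph has no cycles, so we can choose numbers $\lambda_C\ne0$ with
$$\lambda_{C'}=-i(C,p)\,\lambda_C\quad\text{at every corner }p=C\cap C'.$$
For a non-corner $p\in\Sigma\cap C$, put $\lambda_p=-i(C,p)\lambda_C$. This is zero at a saddle-node. Define, near $\mathcal D$, the closed form
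$$\eta=\sum_p\lambda_p\,\frac{df_p}{f_p}.$$

*The residue of $\eta$ along $\mathcal C$ is $\lambda_C$.* To see this, call that residue $\mu_C$. On $M$, the divisor $\sum\mu_CC+\sum\lambda_pS_p$ is a combination of principal divisors, so it has intersection zero with every component $C$. The divisor $\sum\lambda_CC+\sum\lambda_pS_p$ has intersection
$$\lambda_C\Bigl(C\cdot C-\sum_{p\in\Sigma\cap C}i(C,p)\Bigr)=0$$
with $C$, by (T2). The intersection matrix is invertible, so $\mu_C=\lambda_C$.

Near a point of $\mathcal C^*=\mathcal C\setminus\boldsymbol\Sigma$ we can therefore write $\eta=\lambda_C\,d\ell/\ell$. Here $\ell$ is a reduced equation of $\mathcal C$, unique up to a constant factor. An unfolding $\mathcal G$ also has a local first integral $g$ that is a reduced equation of $\mathcal C$, unique up to composition with a germ of diffeomorphism of $(\mathbb C,0)$. Hence
$$\theta_C=d\log\bigl((g/\ell)|_{\mathcal C}\bigr)$$
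is a well-defined holomorphic $1$-form on $\mathcal C^*$.

We say that $\mathcal G$ is *modelled on $\eta$* if every $\theta_C$ vanishes. Since $\mathcal C^*$ is connected, it suffices to check this near one point of each $\mathcal C^*$. The same definition applies to $F$ on $M$.

**Lemma 4.** *$F$ is modelled on $\eta|_M$.*

*Proof.* At $p\in\Sigma\cap C$, take coordinates with $C=\{a=0\}$ and with $\{b=0\}$ equal to $S_p$ or to the other component of $D$. Let $a\alpha\,\partial_a+\beta\,\partial_b$ generate $F$. Since $F$ is of second kind, $\beta(0,b)$ has a simple zero at $b=0$.

Write $g=a\,g_1(b)+O(a^2)$ and $\ell=a\,\ell_1(b)+O(a^2)$. Since $g$ is a first integral,
$$d\log g_1=-\frac{\alpha(0,b)}{\beta(0,b)}\,db=-i(C,p)\frac{db}{b}+\text{holomorphic}.$$
The residues of $\eta$ along $\{a=0\}$ and $\{b=0\}$ are $\lambda_C$ and $-i(C,p)\lambda_C$, so $d\log\ell_1$ has the same polar part. Thus $\theta_C$ extends holomorphically to $C\cong\mathbb P^1$, and it vanishes. ∎

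**Lemma 5.** *On a neighbourhood of $\mathcal D\setminus\{z=0\}$ there are holomorphic vector fields $\xi$ and $R$, tangent to $\mathcal D\cup\mathcal S$, with*
$$dt(\xi)=1,\quad\eta(\xi)=0,\qquad dt(R)=0,\quad\eta(R)=1.$$

*Proof.* Let $\Theta$ be the coherent sheaf of vector fields tangent to $\mathcal D\cup\mathcal S$. Near a point of $\mathcal C$, take coordinates $(a,b,t)$ in which $\mathcal C=\{a=0\}$ and $\mathcal D\cup\mathcal S$ is $\{a=0\}$ or $\{ab=0\}$. The morphism $(dt,\eta):\Theta\to\mathcal O^2$ sends $\partial_t$ to $(1,*)$ and $a\partial_a$ to $(0,\lambda_C+O(a))$. So it is surjective near $\mathcal D$.

Each component of $\mathcal D\setminus\{z=0\}$ is isomorphic to $\mathbb C\times T$. By (T3), this set has a Stein neighbourhood on which $(1,0)$ and $(0,1)$ lift to sections of $\Theta$. ∎

Write $e^{\tau X}$ for the flow of $X$. If $\eta(X)$ is constant, then $L_X\eta=0$ because $\eta$ is closed. Hence
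$$\text{the pull-back of $\eta$ by }(\tau,q)\mapsto e^{\tau X}q\ \text{ is }\ \eta+\eta(X)\,d\tau.\tag{1}$$

## 4. A scalar Cousin problem

This section applies to any family of trees with charts as in Lemma 3(c). For small $\varepsilon>0$, the neighbourhood $\{|x|<\varepsilon\}$ of $\mathcal D$ is covered by the open sets
$$U=\{|x|<\varepsilon\}\setminus\{|z|\le1\},\qquad B=\{|x|<\varepsilon\}\cap\{|z|<3\}.$$

**Lemma 6.** *Let $G(q,\sigma)$ be holomorphic near $A\times\{0\}$ in $\mathcal M\times\mathbb C$, and zero whenever $q\in\mathcal D$. For small $T$ and $\varepsilon$, there are $u\in\mathcal O(U)$ and $\rho'\in\mathcal O(B)$, both vanishing on $\mathcal D$, such that*
$$u(q)+G(q,u(q))=\rho'(q)\qquad\text{on }U\cap B.\tag{2}$$
*If $G(\cdot,0)|_{t=0}$ extends holomorphically to $B\cap M_0$, we may take $u|_{t=0}=0$.*

*Proof.* Write $H^\infty$ for bounded holomorphic functions with the supremum norm, and let $n=\sum m_C$.

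*The linear problem.* We construct a linear map $P:H^\infty(U\cap B)\to H^\infty(U)$ such that $\varphi-P\varphi$ extends holomorphically to $B$, with $\|P\|\le4n$ for all small $\varepsilon$.

Fix $t$ and $x$ with $0<|x|<\varepsilon$. The corresponding curve $L\subset\mathcal M$ is a copy of $\mathbb C$ with coordinate $y$. It meets $B$ in $n$ disjoint discs, one for each $C$ and each root of $v^{m_C}=x$. Each disc is parametrized by $|z|<3$.

On the annulus $1<|z|<3$ of one such disc, Cauchy's formula in the variable $y$ gives
$$\varphi=\varphi^++\varphi^-,\qquad \varphi^-(y)=\frac1{2\pi i}\oint\frac{\varphi(\zeta)\,d\zeta}{y-\zeta}.$$
The integral is over a curve $|z|=\text{const}$ in the annulus that leaves $y$ outside. The function $\varphi^+$ is holomorphic on the disc. The function $\varphi^-$ is holomorphic on $L\cup\{\infty\}$ outside the part $|z|\le1$ of that disc, and it vanishes at $\infty$. Both are bounded, since $\varphi$ is.

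Let $c$ be the value of $\varphi^+$ at $z=0$, and put $N^+=\sup|\varphi^+-c|$ and $N^-=\sup|\varphi^-+c|$. Schwarz's lemma gives $|\varphi^+-c|\le N^+/3$ on $|z|=1$. The maximum principle, applied at $|z|=3$ and at $|z|=1$, then gives
$$N^+\le\sup_L|\varphi|+N^-,\qquad N^-\le\sup_L|\varphi|+\tfrac13N^+.$$
Hence $N^-\le2\sup_L|\varphi|$. Evaluating at $\infty$ gives $|c|\le N^-$, so $|\varphi^-|\le4\sup_L|\varphi|$.

Define $P\varphi$ on $L\cap U$ as the sum of the $n$ functions $\varphi^-$. Then
$$\sup_L|P\varphi|\le4n\sup_L|\varphi|.\tag{3}$$
The integrals depend holomorphically on $(x,y,t)$. So $P\varphi$ is holomorphic and bounded on $U\setminus\{x=0\}$, and it extends to $U$ by Riemann's theorem.

By construction, $\varphi-P\varphi$ extends to each disc of each $L$. Its Laurent coefficients of negative degree in $z$ thus vanish for $v\ne0$, and hence for all $v$. So it extends to $B$.

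*The nonlinear problem.* Choose $\kappa>0$, $T$ and $\varepsilon$ so that $G$ is holomorphic near the closure of $(U\cap B)\times\{|\sigma|<2\kappa\}$. Since $G$ vanishes for $v=0$, we can decrease $\varepsilon$ until $|G|\le\kappa/(8n)$ on this set. Cauchy's estimate then gives $|\partial_\sigma G|\le1/(8n)$ for $|\sigma|\le\kappa$. Therefore
$$u\longmapsto-P\bigl(G(\cdot,u)\bigr)$$
maps the closed ball of radius $\kappa$ in $H^\infty(U)$ to itself, with Lipschitz constant at most $1/2$. Let $u$ be its fixed point. Then $u+G(\cdot,u)=G(\cdot,u)-P(G(\cdot,u))$ extends to a function $\rho'$ on $B$. This is (2).

By (3), $u$ tends to $0$ as $x\to0$. So $u$ vanishes on $\mathcal D$, and then so does $\rho'$. Under the last hypothesis of the lemma, Cauchy's theorem shows that all the iterates of $0$ vanish at $t=0$. Hence so does their limit $u$. ∎

## 5. Proof of Theorem 1

Take the family of Lemma 3. For $s\in I$, let
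$$\mathcal M^s=\{(q,t)\in\mathcal M\times T:\ q\in M_{st}\}$$
be its pull-back by $t\mapsto st$. Thus $\mathcal M^0=M\times T$ and $\mathcal M^1=\mathcal M$. Each $\mathcal M^s$ is a family of trees with fibre $M$ at $t=0$. It inherits $\mathcal D$, $\mathcal S$, the charts (c), the form $\eta$ and the vertical field $R$, and we keep the same notation for them.

Call $s$ *good* if, over some neighbourhood of $I$, the family $\mathcal M^s$ carries an unfolding of $F$ that is modelled on $\eta$ and leaves $\mathcal S_p$ invariant whenever $F$ leaves $S_p$ invariant. By Lemma 4, the product foliation shows that $0$ is good. The theorem follows if $1$ is good.

By compactness, there is $\delta>0$ such that for $|\tau|\le\delta$ the flow $e^{\tau\xi}$ on $\mathcal M$ is defined near $K$ and maps $A$ into $\{|z|<4\}$. It suffices to prove:

> *If $s$ is good, $s'\in I$ and $|s-s'|<\delta$, then $s'$ is good.*

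Let $\mathcal G$ be the unfolding on $\mathcal M^s$.

**The foliation on the discs.** In each chart of $\mathcal M^s$, the set $\mathcal D_I\cap\{|z|\le4\}$ is a convex subset of the leaf $\mathcal C^*$. So the first integrals $g$ and $\ell$ of §3 are single-valued near it. The ratio $g/\ell$ is constant on $\mathcal C$, and we scale it to be $1$ there. Put $\rho=\lambda_C\log(g/\ell)$. Near this set,
$$\mathcal G\ \text{ is defined by }\ \eta+d\rho,\qquad\text{and}\qquad\rho|_{\mathcal D}=0.$$

**The foliation outside the discs.** Near the subset $K$ of $\mathcal M^{s'}$, define a map to $\mathcal M^s$ by
$$\Psi(q,t)=\bigl(e^{(s-s')t\,\xi}q,\ t\bigr).$$
It is a local biholomorphism preserving $t$, $\mathcal D$ and each $\mathcal S_p$, and it is the identity at $t=0$. By (1), $\Psi^*\eta=\eta$.

From now on $q$ denotes a point of $\mathcal M^{s'}$. By the choice of $\delta$, the function
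$$G(q,\sigma)=\rho\bigl(e^{\sigma R}\,\Psi(q)\bigr)$$
is holomorphic near $A\times\{0\}$. It vanishes for $q\in\mathcal D$, because $R$ is tangent to $\mathcal D$. At $t=0$ we have $G(\cdot,0)=\rho$, which extends to the discs. Lemma 6, applied to $\mathcal M^{s'}$, gives $u$ and $\rho'$ with $u|_{t=0}=0$. Near $\mathcal D_I\cap U$, put
$$\Phi(q)=e^{u(q)R}\,\Psi(q).$$

Since $u|_{\mathcal D}=0$, we have $\Phi=\Psi$ on $\mathcal D$. At points of $\mathcal D$,
$$d\Phi=d\Psi\circ(\mathrm{Id}+du\otimes\Psi^*R).$$
The second factor has determinant $1+du(\Psi^*R)=1$, because $\Psi^*R$ is tangent to $\mathcal D$. So $\Phi$ is a local biholomorphism. It preserves $t$, $\mathcal D$ and each $\mathcal S_p$, hence also $\boldsymbol\Sigma$, and it is the identity at $t=0$.

**Gluing.** By (1), $\Phi^*\eta=\eta+du$. Near $\mathcal D_I\cap U\cap B$, equation (2) therefore gives
$$\Phi^*(\eta+d\rho)=\eta+d\bigl(u+G(\cdot,u)\bigr)=\eta+d\rho'.$$
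So the foliation $\Phi^*\mathcal G$ near $\mathcal D_I\cap U$ and the foliation $\{\eta+d\rho'=0\}$ near $\mathcal D_I\cap B$ glue to a foliation $\mathcal G'$ near $\mathcal D_I$ in $\mathcal M^{s'}$.

On $U$, the foliation $\mathcal G'$ inherits from $\mathcal G$ its local product structure, its singular set and its invariant hypersurfaces. On $B$, it has the local first integral $\ell\,e^{\rho'/\lambda_C}$, which is a reduced equation of $\mathcal C$. So there it is regular and locally a product. This first integral also shows that $\mathcal G'$ is modelled on $\eta$, since $\rho'|_{\mathcal D}=0$. Finally, at $t=0$ we have $\Phi=\mathrm{Id}$ and $\rho'=\rho$, so $\mathcal G'$ restricts to $F$.

Thus $s'$ is good. After finitely many steps, $1$ is good. ∎

## 6. Proof of Corollary 2

Lemma 3 changes the given coordinates at $t=0$ and $t=1$ only linearly. A holomorphic map $T\to GL_2(\mathbb C)$ undoes both changes, so we may ignore them.

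**(1)** Choose a homeomorphism $h:D\to D'$ preserving orientations and inducing the isomorphism of graphs. Put $\Sigma'=h(\Sigma)$ and apply Theorem 1. Each $F_t$ is of second kind, by the local product structure. It remains to see that minimality of the reduction depends only on the combinatorics of $(D,\Sigma)$.

Contract a $(-1)$-component carrying $k$ singular points. Since the eigenvalues along it are nonzero, the resulting point has multiplicity $k-1$. It is regular if $k=1$ and non-reduced if $k\ge3$. If $k=2$, it has eigenvalues $\lambda\neq\mu$, and the eigenvalues upstairs are $(\lambda,\mu-\lambda)$ and $(\mu,\lambda-\mu)$. Were $\lambda/\mu$ a positive rational, one of these pairs would also have a positive rational ratio. So the point is reduced.

Hence the reduction is minimal exactly when every $(-1)$-component carries at least three singular points. This condition does not depend on $t$.

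**(2)** Take a reduction $M$ of $F$ with at least one blow-up. A reduced singularity that is not a saddle-node has exactly two separatrices, smooth and transverse. So the strict transform of $\operatorname{Sep}(F)$ consists of one transverse curve $S_p$ at each non-corner $p\in\Sigma$.

In particular, $M$ is obtained from the minimal embedded resolution of $\operatorname{Sep}(F)$ by further blow-ups, possibly none. By (T4), we can perform corresponding blow-ups on the minimal resolution of $S'$. This gives $M'$, $h$, and curves $S'_p$ forming the strict transform of $S'$. Theorem 1 yields a generalized curve $F'=F_1$ leaving every $S'_p$ invariant. Hence $\operatorname{Sep}(F')=S'$.

Finally, glue the real vector fields $\partial/\partial(\operatorname{Re}t)$ of the product charts by a partition of unity. The result is tangent to $\mathcal G$, $\mathcal D$ and $\boldsymbol\Sigma$. Its time-one flow is defined near the compact set $D$ and conjugates $F_0$ to $F_1$. It descends to a homeomorphism of $(\mathbb C^2,0)$, so $F$ and $F'$ are topologically equivalent. ∎

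## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[C] N. Corral, Sur la topologie des courbes polaires de certains feuilletages singuliers, *Ann. Inst. Fourier* 53 (2003), 787–814.

[CC] F. Cano, N. Corral, Logarithmic models for non-dicritical foliations, arXiv:2005.11351.

[CS] C. Camacho, P. Sad, Invariant varieties through singularities of holomorphic vector fields, *Ann. of Math.* 115 (1982), 579–595.

[G1] Y. Genzmer, Construction of foliations with prescribed separatrix, arXiv:math/0605755.

[G2] Y. Genzmer, Analytical and formal classifications of quasi-homogeneous foliations in $(\mathbb C^2,0)$, arXiv:math/0701220.

[GR] H. Grauert, R. Remmert, *Theory of Stein Spaces*, Springer, 1979.

[LN] A. Lins Neto, Construction of singular holomorphic vector fields and foliations in dimension two, *J. Differential Geom.* 26 (1987), 1–31.

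[M] J.-F. Mattei, Modules de feuilletages holomorphes singuliers. I. Équisingularité, *Invent. Math.* 103 (1991), 297–325.

[Se] M. Seguy, *Cobordismes et reliabilités équisingulières de singularités marquées de feuilletages holomorphes en dimension deux*, thesis, Toulouse, 2003.

[Si] Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, *Invent. Math.* 38 (1976), 89–100.

[W] C. T. C. Wall, *Singular Points of Plane Curves*, Cambridge University Press, 2004.
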